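\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\e#1{\emph{#1}}
\def\set#1{\{#1\}}
\def\sm{\setminus}
\def\edges{\mathsf{E}}
\def\mintri{\mathit{MinTri}}
\def\minsep{\mathit{MinSep}}
\def\ext{\mathrm{ext}}
\def\rt{\mathrm{root}}
\def\up{\mathrm{up}}
\def\tor{\mathrm{tor}}
\def\real#1{g\langle #1\rangle}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\qp{n^{O(\log^2 n)}}
\newcommand{\algname}[1]{\mathsf{#1}}

\begin{document}

\begin{frontmatter}

\title{Enumerating Minimal Triangulations with Linear Delay,\\
up to Quasi-Polynomially Many Exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that enumerates the minimal triangulations of an
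$n$-node graph with polynomial delay and polynomial space, and in which all
but $\qp$ of the answers arrive after a delay linear in their own size. If
the answers are printed as elimination orderings, this delay is $O(n)$.
Hence, the total time is proportional to the size of the output, up to an
additive quasi-polynomial term. Previous algorithms guarantee only a
polynomial cost per answer. We also give an algorithm that uses $O(n^2)$
space and whose delay is always at most quadratic in the size of the largest
answer, and so is $O(n^4)$. The bounds for printing graphs carry over to
proper tree decompositions, one for each set of bags.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Algorithms for join evaluation, constraint satisfaction and probabilistic
inference often begin by computing a \e{tree decomposition} of a graph. Their
running time can depend heavily on the decomposition, in ways that the width
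does not capture. For this reason, Carmeli, Kenig, Kimelfeld and
Kr\"oll~\cite{CKKK} proposed to generate many decompositions and leave the
choice to the application. They showed that the nonredundant (\e{proper})
decompositions correspond to the \e{minimal triangulations} of the graph,
that is, to its inclusion-minimal chordal supergraphs. Their main theorem is
that the minimal triangulations can be enumerated in incremental polynomial
time. Their algorithm may use exponential space.

Brosse, Limouzy and Mary~\cite{BLM} improved this to polynomial delay and
polynomial space, building on proximity search~\cite{CU}. To the best of our
knowledge, this is the strongest result known for general graphs. Their
theorem does not specify the degree of the polynomial. Their search gives a
triangulation one neighbor per fill edge, runs a minimalization procedure to
compute each neighbor, and finds the parent of a triangulation by
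reconstructing a whole path of such moves. Other work concerns related tasks.
Ravid et al.~\cite{RMK} enumerate in ranked order when the width is bounded
or the number of minimal separators is polynomial. The listing of the possible
bags, known as \e{potential maximal cliques}, was studied by Bouchitt\'e and
Todinca~\cite{BT02}, Brosse et al.~\cite{BCLPR} and Kenig~\cite{Kenig}. The
last paper also reports an output-linear algorithm for that task due to
Berg\'e, Limouzy and Schivre.

In this paper we ask for the true cost of an answer. Our main result
(Theorem~\ref{thm:main}) is that, with quasi-polynomially many exceptions, it
is the cost of writing the answer down. We give an algorithm with polynomial
delay and polynomial space that prints each minimal triangulation as an
elimination ordering, and whose delay is $O(n)$ for all but $\qp$ of the
answers. A graph with $N$ minimal triangulations is therefore processed in
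total time
\[O(nN)+\qp\,.\]
The first term is the size of the output, and $N$ can be exponential in $n$
(already for a cycle). If the triangulations are printed as graphs, then the
delay before $h$ is $O(n+|\edges(h)|)$, with the same exceptions. The
exceptions can be traded for a preprocessing phase of $\qp$ time and space. We
do not know how to remove them with polynomial preprocessing.

Our second result (Theorem~\ref{thm:quad}) has no exceptions. It is an
algorithm with delay $O(M^2)$ and space $O(n^2)$, where $M=O(n^2)$ is the size
of the largest answer. It is a reverse search~\cite{AF} that inserts nodes one
at a time, as Tsukiyama et al.~\cite{TIAS} do for maximal independent sets.
Its moves are special cases of the flips of Brosse et al.~\cite{BLM}. The gain
comes from two facts: the flips that lead to children need no minimalization,
and they can all be recognized together without being carried out.

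The main result rests on a counting argument. We show that all but
quasi-polynomially many minimal separators split the graph into sides that
each have many minimal triangulations. For such a separator, computing $k$
triangulations of each side yields $k^2$ answers, so a large enough polynomial
$k$ absorbs any polynomial overhead. A triangulation with no such separator
has a bag all of whose sides have few triangulations. We list these bags by
adapting an argument of Bouchitt\'e and Todinca~\cite{BT02}, and we charge the
cost to answers that were already produced. Finally, we turn the amortized
bounds into delay bounds by a variant of the geometric amortization of Capelli
and Strozecki~\cite{CS}.

Section~\ref{sec:prelim} fixes the terminology and states the known results
that we use. The reverse search is given in Section~\ref{sec:quad}, and the
main result in Section~\ref{sec:linear}. We turn to tree decompositions in
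Section~\ref{sec:proper} and to open problems in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
Graphs are finite, simple and undirected. The input graph $g$ has the nodes
$1,\dots,n$. We write $g_{|U}$ for the subgraph induced by $U$, and $g\sm U$
for the graph obtained by deleting $U$. For every graph $h$ on these nodes,
$h_i$ stands for $h_{|\set{1,\dots,i}}$. The open and closed neighborhoods of
a node or a set are denoted by $N(\cdot)$ and $N[\cdot]$. To \e{saturate} a
set $X$ is to make it a clique, and the resulting graph is $g_{[X]}$. For a
family $\varphi$ of sets, $g_{[\varphi]}$ is obtained by saturating each of
them.

\subsection{Minimal Separators}
A component $C$ of $g\sm S$ is \e{full} if $N(C)=S$. The set $S$ is a
\e{minimal separator} if it has at least two full components. It is an
inclusion-minimal set separating $a$ from $b$ (a \e{minimal
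$(a,b)$-separator}) exactly when $a$ and $b$ lie in different full components.
We denote by $\minsep(g)$ the set of minimal separators. Two of them are
\e{parallel} if each meets at most one component of the graph obtained by
deleting the other. A \e{block} is a full component of a minimal separator.
The \e{realization} of a block $C$ is the graph $\real{C}$ obtained from
$g_{|N[C]}$ by saturating $N(C)$.

\subsection{Chordality and Triangulation}
A graph is \e{chordal} if it has no induced cycle of length four or more. A
\e{triangulation} of $g$ is a chordal supergraph $h$ on the same nodes, and
the added edges are its \e{fill edges}. It is \e{minimal} if no proper subset
of the fill edges gives a triangulation. We denote by $\mintri(g)$ the set of
minimal triangulations. A \e{witness} for an edge is a pair of nonadjacent
common neighbors of its ends.

\begin{theorem}[Rose, Tarjan and Lueker~\cite{RTL}]\label{thm:rtl}
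A triangulation is minimal if and only if every fill edge has a witness in it.
\end{theorem}

A \e{perfect elimination ordering} (PEO) is an ordering of the nodes in which
the later neighbors of each node form a clique. We use the following standard
facts~\cite{RTL,BP}. A chordal graph has a PEO that ends with any prescribed
clique, and it can be found in linear time. A chordal graph has fewer than $n$
minimal separators and at most $n$ maximal cliques, and these can be listed in
polynomial time. A minimal triangulation $h$ can be recovered from $g$ and any
PEO of $h$ in time $O(n+|\edges(h)|)$. In particular, $|\mintri(g)|\leq n!$.

We also use \e{gluing}. Suppose that the common nodes of $g'$ and $g''$ form a
clique of both. Then the minimal triangulations of $g'\cup g''$ are exactly
the unions of a member of $\mintri(g')$ with a member of $\mintri(g'')$. This
holds because chordality is preserved by induced subgraphs and by unions along
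a clique.

\begin{theorem}[Parra and Scheffler~\cite{PS}; see also~\cite{Heg,CKKK}]\label{thm:ps}
If $h\in\mintri(g)$, then $\minsep(h)$ is a set of pairwise-parallel minimal
separators of $g$, and $h=g_{[\minsep(h)]}$. If $\varphi$ is any set of
pairwise-parallel minimal separators of $g$, then
$\mintri(g_{[\varphi]})\subseteq\mintri(g)$.
\end{theorem}

A \e{potential maximal clique} (PMC) of $g$ is a maximal clique of some
minimal triangulation of $g$.

\begin{theorem}[Bouchitt\'e and Todinca~\cite{BT01}]\label{thm:pmc}
A set $\Omega$ is a PMC of $g$ if and only if
\begin{enumerate}
\item no component of $g\sm\Omega$ is full, and
\item every two nonadjacent nodes of $\Omega$ lie in $N(C)$ for some component
$C$ of $g\sm\Omega$.
\end{enumerate}
\end{theorem}

We say that a graph $h$ \e{uses} a set $X$ if $X$ is a clique of $h$.

\begin{theorem}[Kloks et al.~\cite{KKS}; Bouchitt\'e and Todinca~\cite{BT01}]\label{thm:prod}
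Let $X$ be a minimal separator or a PMC of $g$. Every component of $g\sm X$ is
a block. The minimal triangulations of $g$ that use $X$ are exactly the
members of $\mintri(g_{[X]})$. These are the unions of the clique on $X$ with
one member of $\mintri(\real{C})$ for each component $C$ of $g\sm X$. In each
of them, $X$ is a minimal separator or a maximal clique, respectively.
\end{theorem}

In particular, a minimal triangulation uses fewer than $n$ minimal separators
of $g$.

\subsection{Enumeration}
An enumeration algorithm prints each answer exactly once. Its \e{delay} bounds
the time before the first answer, between consecutive answers, and after the
last one~\cite{JYP}. We work on a RAM with words of $O(\log n)$ bits, unless
stated otherwise. We need to list minimal separators in an order that can be
tested. The following is Takata's backtracking algorithm~\cite{Takata}, which
we recall in order to verify this property.

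\begin{lemma}\label{lem:takata}
The minimal separators of a graph can be listed in polynomial space, in an
order $\prec$ that is decidable in polynomial time. The $j$th separator, or
the report that there is none, is produced within time $j\cdot n^{O(1)}$.
\end{lemma}
\begin{proof}
Fix nonadjacent nodes $a$ and $b$. A \e{state} is a pair $(A,X)$, where $A$ is
connected, $a\in A$, $b\notin N[A]$ and $X\subseteq N(A)$. It represents the
minimal $(a,b)$-separators that contain $X$ and leave $A$ inside the component
of $a$. Let $B$ be the component of $b$ in $g\sm N[A]$. The state represents
some separator if and only if $X\subseteq N(B)$. Indeed, the component of $b$
for any represented separator is contained in $B$, and conversely $N(B)$ is a
candidate.

Start from $(\set{a},\emptyset)$. Branch on adding the least node of $N(A)\sm
X$ to $A$ or to $X$, and enter only states that represent a separator. A state
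with $X=N(A)$ represents $X$ alone. This search has depth at most $n$ and
polynomial delay, and the branch that leads to a given separator is easily
computed. Run it for all pairs $(a,b)$ in a fixed order, and report each
separator only for its first pair. Every suppressed occurrence repeats a
separator that was already reported, and each separator occurs at most $n^2$
times.
\end{proof}

\section{Enumerating with Quadratic Delay}\label{sec:quad}

Let $M$ be the maximum of $n+|\edges(h)|$ over all $h\in\mintri(g)$. In this
section we prove the following.

\begin{theorem}\label{thm:quad}
The set $\mintri(g)$ can be enumerated with delay $O(M^2)$, and hence
$O(n^4)$, in $O(n^2)$ space.
\end{theorem}

We arrange the answers in a tree, and show how to move along its edges in time
$O(M^2)$.

\subsection{Extensions and Flips}

A set $W$ of nodes is \e{convex} in a graph $h$ if every induced path with
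both ends in $W$ lies in $W$. Equivalently, $N_h(D)$ is a clique for every
component $D$ of $h\sm W$. An intersection of convex sets is convex. The next
lemma is a form of the node-incremental triangulation of Berry et
al.~\cite{BHV}.

\begin{lemma}\label{lem:ext}
For every $h'\in\mintri(g_i)$ there is a unique graph $h=\ext(h')$ such that
$h_i=h'$ and $h_j\in\mintri(g_j)$ for all $j\geq i$. It can be computed in
time $O(M^2)$.
\end{lemma}
\begin{proof}
Adding the node $i+1$ to $h'$ with neighborhood $W$ gives a chordal graph if
and only if $W$ is convex in $h'$. Since $h'$ is minimal, the result is a
minimal triangulation of $g_{i+1}$ if and only if $W$ is the least convex set
that contains $N_{g_{i+1}}(i+1)$. Existence and uniqueness follow by
induction.

To find this set, start with $W=N_{g_{i+1}}(i+1)$. While some component $D$ of
$h'\sm W$ has two nonadjacent neighbors, add to $W$ a shortest path that joins
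them through $D$. An iteration takes $O(M)$ time, since a set is a clique if
and only if its first node in a PEO is adjacent to all the others. Each
iteration either completes a node or adds an edge to $h$, so there are at most
$M$ iterations in total.
\end{proof}

Let $\rt(g)$ be the extension of the graph with no nodes. For a graph on a
subset of the nodes, we define $\rt$ using the inherited order. A fill edge
$ab$ of a triangulation $h$ is \e{late} if it has no witness among the nodes
smaller than $\max(a,b)$. By Theorem~\ref{thm:rtl}, a triangulation equals
$\rt(g)$ if and only if it has no late edge.

For $h\in\mintri(g)$ and a fill edge $ab$, let $\omega(ab)$ be the least $j$
such that $ab$ has a witness within $\set{1,\dots,j}$. The \e{level} $\ell(h)$
is the maximum of $\omega$ over the late edges, or $0$ if there are none. By
Theorem~\ref{thm:rtl} again, $\ell(h)$ is the least $i$ such that $h_j$ is
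minimal for all $j\geq i$. Thus $h=\ext(h_i)$ for every $i\geq\ell(h)$.

For a set $U$ of nodes, let $\tor(h,U)$ be the graph on $U$ in which two nodes
are adjacent if they are adjacent in $g$, or have a common neighbor in $h$
outside $U$.

\begin{lemma}\label{lem:flip}
Let $ab$ be a fill edge of $h\in\mintri(g)$, let $U=N_h[a]\cap N_h[b]$, and
let $w=\tor(h,U)$. Then $h_{|U}\in\mintri(w)$, and replacing $h_{|U}$ by any
member of $\mintri(w)$ gives a graph $h'\in\mintri(g)$. Moreover,
$\tor(h',U)=w$, and for every $d\notin U$ the graphs $h$ and $h'$ induce the
same graph on $N_h[d]=N_{h'}[d]$.
\end{lemma}
\begin{proof}
Closed neighborhoods in a chordal graph are convex, so $U$ is convex. Let $D$
be a component of $h\sm U$. Then $N_h(D)$ is a clique of $h$. Any two of its
nodes have a common neighbor in $D$, since otherwise a shortest path between
them through $D$ would close an induced cycle of length at least four. Hence
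$N_h(D)$ misses $a$ or $b$, and the missing node is adjacent to all of
$N_h(D)$. So $N_h(D)$ is a minimal separator of $h$.

Let $\varphi$ consist of the nonempty sets $N_h(D)$. Then
$h\in\mintri(g_{[\varphi]})$, and
$\mintri(g_{[\varphi]})\subseteq\mintri(g)$ by Theorem~\ref{thm:ps}. The graph
$g_{[\varphi]}$ induces $w$ on $U$, and it arises from $w$ by gluing a graph
on $N_h[D]$ along the clique $N_h(D)$ for each $D$. This proves the first two
claims. The others hold because $h$ and $h'$ differ only on pairs inside $U$
that have no common neighbor outside $U$.
\end{proof}

We apply the lemma to graphs $w$ of one shape. An \e{$(S,T,y)$-join} is a
graph $w$ on the disjoint union of $S$, $T$ and $\set{y}$ such that
\begin{itemize}
\item $S$ is not a clique, and each node of $S$ is adjacent to all of
$T\cup\set{y}$;
\item $T$ is a nonempty clique that contains no neighbor of $y$.
\end{itemize}
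Let $w^-$ be obtained from $w$ by saturating $S$. Let $w^+$ be obtained from
$w$ by replacing $w_{|S}$ with $\rt(w_{|S})$ and joining $y$ to all of $T$.
Both graphs are chordal, and both are minimal triangulations of $w$ by
Theorem~\ref{thm:rtl}. For $w^+$, note that a minimal triangulation of a
noncomplete graph is noncomplete.

\subsection{Algorithm Description}

Let $h\in\mintri(g_y)$. A fill edge $ab$ with $a,b<y$ is \e{critical} if all
of its witnesses contain $y$. Its \e{key} is the least $t$ such that
$\set{y,t}$ is a witness. There is a critical edge if and only if $h_{y-1}$ is
not minimal.

\begin{lemma}\label{lem:crit}
Let $ss'$ be a critical edge of $h\in\mintri(g_y)$. Put $U=N[s]\cap N[s']$,
$T=U\sm N[y]$ and $S=U\sm(T\cup\set{y})$, with neighborhoods taken in $h$.
Then $w=\tor(h,U)$ is an $(S,T,y)$-join, $h_{|U}=w^-$, and the key of $ss'$ is
$\min T$. If a critical edge $ab$ has both ends in $U$, or has its key in $T$,
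then $N[a]\cap N[b]=U$.
\end{lemma}
\begin{proof}
Since $ss'$ is critical, $U\sm\set{y}$ is a clique. So the only nonadjacent
pairs of $h_{|U}$ are the pairs $yt$ with $t\in T$. By Lemma~\ref{lem:flip},
every edge of $h_{|U}$ that is missing from $w$ has such a pair as a witness,
and therefore lies inside $S$. The edge $ss'$ is one of them. This proves the
first three claims.

For the last claim, note that $a$ and $b$ are adjacent to $y$. If the key $t$
of $ab$ is in $T$, then $a,b\in U$, because $yt$ is not an edge of $w$. So in
both cases $a,b\in S$, and $U\subseteq N[a]\cap N[b]$. Conversely, $(N[a]\cap
N[b])\sm\set{y}$ is a clique that contains $s$ and $s'$, so it lies in $U$.
\end{proof}

If $h\in\mintri(g_y)$ has a critical edge, choose one with the least key $t$.
By Lemma~\ref{lem:crit}, the set $U$ does not depend on how ties are broken.
Let $\up(h)$ be obtained from $h$ by replacing $w^-$ with $w^+$. By
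Lemma~\ref{lem:flip}, $\up(h)\in\mintri(g_y)$.

Now let $h\in\mintri(g)$ differ from $\rt(g)$, and let $y=\ell(h)$. The
\e{parent} of $h$ is $\ext(\up(h_y))$, and the \e{label} of $h$ is $(y,t)$,
where $t$ is the least key in $h_y$. Passing to the parent either decreases
the level, or keeps the level $y$ and increases the number of neighbors of $y$
that are smaller than $y$. Hence, the parent relation is a tree on
$\mintri(g)$ with root $\rt(g)$.

The algorithm traverses this tree depth first, and visits siblings in the
order of their labels. It stores only the current answer and the parity of its
depth. To go to the next sibling, it computes the parent and recomputes the
labels of the parent's children. As in~\cite{MU}, it prints an answer of even
depth on entering it and an answer of odd depth on leaving it. Thus, only a
constant number of moves separate two outputs.

\subsection{Correctness and Efficiency}

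It remains to find the children of a given $f\in\mintri(g)$. The label $(y,t)$
of a child satisfies $y\geq\ell(f)$ and $t<y$, and $yt$ is a fill edge of $f$.
Fix such a pair, take all neighborhoods in $f_y$, and let $U=N[y]\cap N[t]$. A
fill edge $ab$ of $f_y$ is \e{inner} for $(y,t)$ if $N[a]\cap N[b]\subseteq
U$. The inner edges are exactly the edges of $f_{|U}$ that are missing from
$\tor(f_y,U)$. Let $T$ be the set of nodes $t'$ such that $yt'$ is inner. Note
that $t\in T$.

\begin{lemma}\label{lem:child}
The graph $f$ has a child with label $(y,t)$ if and only if all of the
following hold.
\begin{enumerate}
\item[(a)] $t=\min T$.
\item[(b)] $N[y]\cap N[t']=U$ for every $t'\in T$.
\item[(c)] No inner edge $ab$ with $a,b<y$ is late or has an end in $T$.
\item[(d)] No critical edge of $f_y$ with an end outside $U$ has a key smaller
than $t$.
\end{enumerate}
The child is then unique. It is $\ext(h')$, where $h'$ is obtained from $f_y$
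by deleting the edges between $y$ and $T$ and saturating $U\sm\set{y}$.
\end{lemma}
\begin{proof}
We use the following consequence of the last claim of Lemma~\ref{lem:flip}.
When a graph is replaced on $U$, an edge with an end outside $U$ is critical
before the replacement if and only if it is critical after it, and its key is
unchanged.

Suppose that $h$ is a child with label $(y,t)$. Let $w$ be the $(S',T',y)$-join
that defines $\up(h_y)=f_y$, and let $U'$ be its node set. For $t'\in T'$, the
nodes $y$ and $t'$ are adjacent in $f_y$ to all other nodes of $U'$. They have
no common neighbor outside $U'$, because $yt'$ is not an edge of $w$. Hence
$N[y]\cap N[t']=U'$, and in particular $U=U'$. The inner edges are therefore
the fill edges of $w^+$ over $w$. These are the edges from $y$ to $T'$ and the
fill edges of $\rt(w_{|S'})$. So $T=T'$, and (a), (b) and (c) hold.
Condition~(d) holds because $t$ is the least key in $h_y$. Finally, $h_y=h'$.

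Conversely, assume (a)--(d). Let $S=U\sm(T\cup\set{y})$ and $w=\tor(f_y,U)$.
By~(b), each node of $T\cup\set{y}$ is adjacent in $f_y$ to all other nodes of
$U$. So every witness of an inner edge lies in $S$. Since $yt$ has a witness,
$S$ is not a clique of $w$. By (c) and the definition of $T$, the graph $w$ is
an $(S,T,y)$-join. Moreover, $f_{|S}$ is a triangulation of $w_{|S}$ without
late edges, so $f_{|U}=w^+$.

The graph $h'$ is obtained by replacing $w^+$ with $w^-$, so
$h'\in\mintri(g_y)$. Let $s,s'\in S$ be nonadjacent in $w$. In $h'$, the edge
$ss'$ is a fill edge and $N_{h'}[s]\cap N_{h'}[s']=U$. It is thus critical,
and its key is $t$ by~(a). By Lemma~\ref{lem:crit}, every critical edge of
$h'$ inside $U$ has key $t$. By~(d), the other critical edges have key at
least $t$. Hence $\up(h')=f_y$. Therefore, $\ext(h')$ has level $y$, label
$(y,t)$, and parent $\ext(f_y)=f$.
\end{proof}

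\begin{lemma}\label{lem:labels}
Given $f\in\mintri(g)$, the labels of all its children can be computed in time
$O(M^2)$ and space $O(n^2)$. The same holds for its label, its parent, and any
one child.
\end{lemma}
\begin{proof}
We keep an adjacency matrix as well as adjacency lists. For a fill edge $ab$
and a node $z$, let $\lambda(ab,z)$ be the least node of $N_f[a]\cap N_f[b]$
that is not in $N_f[z]$, or $\infty$ if there is none. For a fixed edge $ab$,
all $n$ values can be found in time $O(M)$. Indeed, for each $z$ we scan the
sorted list $N_f[a]\cap N_f[b]$, and every node that we pass over belongs to
$N_f[z]$. These values give the following information.
\begin{itemize}
\item $\omega(ab)$ is the least common neighbor $z$ of $a$ and $b$ with
$\lambda(ab,z)<z$.
\item For $y\geq\ell(f)$, the edge $ab$ is critical in $f_y$ if and only if it
is late and $\omega(ab)=y$. Its key is then $\lambda(ab,y)$.
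\item If $a,b<y$, then $ab$ is inner for $(y,t)$ if and only if
$\lambda(ab,y)>y$ and $\lambda(ab,t)>y$.
\end{itemize}

Process the fill edges $ab$ one at a time. Record $\omega(ab)$ and, if $ab$ is
late, its key. Then go over the fill edges $yt$ with $t,a,b<y$, and \e{mark}
the pair $(y,t)$ if $ab$ is inner for it and either is late or has $t$ as an
end. This takes $O(M)$ time for each $ab$, after which the values
$\lambda(ab,\cdot)$ are discarded.

Next, consider each candidate label $(y,t)$. Scanning the adjacency lists
gives $U$ and $T$ and decides (a) and (b) in time $O(M)$. When (b) holds, all
pairs $(y,t')$ with $t'\in T$ have the same inner edges. So (c) holds if and
only if none of these pairs is marked. Condition (d) is decided by scanning
the late edges. The total time is $O(M^2)$.

The recorded values also give the level and the label of $f$. For the parent,
the set $S$ is a clique of $f$, so $|S|^2=O(M)$. We compute $w$ in time
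$O(nM)$ and apply Lemma~\ref{lem:ext} twice, to obtain $\rt(w_{|S})$ and the
extension. A child is computed by Lemmas~\ref{lem:child} and~\ref{lem:ext}.
\end{proof}

Every move of the traversal thus takes $O(M^2)$ time, and
Theorem~\ref{thm:quad} follows.

\section{Enumerating with Linear Delay}\label{sec:linear}

We now prove the main result.

\begin{theorem}\label{thm:main}
There is an algorithm with polynomial delay and polynomial space that, given a
graph $g$ with $n$ nodes, prints one PEO of each minimal triangulation of $g$.
All but $\qp$ of the answers are printed after a delay of $O(n)$. In
particular, the total time is $O(n\cdot|\mintri(g)|)+\qp$.
\end{theorem}

We may assume that $g$ is not chordal. We may also assume that it is
connected, by adding a node adjacent to all others and omitting it from the
output. Throughout the section, $n$ is the number of nodes of the input, even
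when we work with smaller graphs.

\subsection{Blocks with Few Triangulations}

For a block $C$, let $\mu(C)=|\mintri(\real{C})|$. A \e{generator} of $C$ is
an inclusion-minimal nonempty connected set $A\subseteq C$ with $N(C)\subseteq
N(A)$.

\begin{lemma}\label{lem:few}
If $A$ is a generator of a block $C$, then $\mu(C)\geq 2^{|A|-1}$. The block
$C$ can be computed in polynomial time from $A$ and one further node.
Consequently, for $x\geq2$ there are $n^{O(\log x)}$ blocks with $\mu(C)<x$.
\end{lemma}
\begin{proof}
Let $S=N(C)$. By Lemma~\ref{lem:ext}, an induced subgraph has no more minimal
triangulations than the whole graph. So it suffices to prove the following by
induction on $|A|$. Let a graph consist of a clique $S$ and a connected set
$A$ with $N(A)=S$, and suppose that no nonempty proper connected subset of $A$
has all of $S$ in its neighborhood. Then the graph has at least $2^{|A|-1}$
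minimal triangulations.

The case $|A|=1$ is trivial. Otherwise, there are two nodes $v\in A$ for which
$A'=A\sm\set{v}$ is connected, namely two leaves of a spanning tree. For
either choice, $N(A')$ contains $v$ and all non-neighbors of $v$ in $S$, but
it does not contain all of $S$. By Theorem~\ref{thm:pmc}, $S\cup\set{v}$ is a
PMC. The realization of $A'$ satisfies the hypothesis of the claim: if a
nonempty proper connected subset $A''$ of $A'$ had $N(A')\subseteq N(A'')$,
then $A''\cup\set{v}$ would contradict the minimality of $A$. By
Theorem~\ref{thm:prod}, at least $2^{|A|-2}$ minimal triangulations use
$S\cup\set{v}$. In each of them, no node of $A'$ is adjacent to all of $S$.
Hence the two choices of $v$ give disjoint families, and the claim follows.

For the second statement, let $b$ be a node of another full component $B$ of
$S$. Then $B$ is the component of $b$ in $g\sm N[A]$, and $C$ is the component
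of $g\sm N(B)$ that contains $A$.
\end{proof}

The next lemma follows the node-by-node analysis of PMCs due to Bouchitt\'e
and Todinca~\cite{BT02}. Their bound is quadratic in the number of minimal
separators. Here, one of the two separators comes from the small family of
Lemma~\ref{lem:few}.

\begin{lemma}\label{lem:light}
Let $x\geq2$. The PMCs $\Omega$ such that $\mu(C)<x$ for all components $C$ of
$g\sm\Omega$ can be enumerated in polynomial space and total time $n^{O(\log
x)}\cdot(|\minsep(g)|+1)$.
\end{lemma}
\begin{proof}
Let $\Omega$ be such a PMC, and let $\Omega_j=\Omega\cap\set{1,\dots,j}$. Call
$j$ \e{good} if $\Omega_j$ satisfies both conditions of Theorem~\ref{thm:pmc}
in $g_j$. Let $i\geq0$ be the least index such that $i,\dots,n$ are all good.

At most one of $\Omega_j$ and $\Omega_j\cup\set{j+1}$ satisfies the conditions
in $g_{j+1}$. Indeed, if the latter does, then the component of $j+1$ in
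$g_{j+1}\sm\Omega_j$ is full. Hence, $\Omega$ can be computed from $i$ and
$\Omega_i$. If $i=0$, then $\Omega_i=\emptyset$. Otherwise $i-1$ is not good,
and there are two cases.
\begin{enumerate}
\item $i\in\Omega$. The graphs $g_{i-1}\sm\Omega_{i-1}$ and $g_i\sm\Omega_i$
have the same components, so the second condition holds for $i-1$. Thus the
first fails, and some component $D$ is adjacent to all of $\Omega_{i-1}$. Then
$\Omega_i=N_{g_i}(D)\cup\set{i}$.
\item $i\notin\Omega$. Let $D$ be the component of $i$ in $g_i\sm\Omega_i$.
The first condition holds for $i-1$, so the second fails for some pair
$s,s'\in\Omega_i$. Both nodes lie in $N_{g_i}(D)$. The set
$(\Omega_i\sm\set{s,s'})\cup\set{i,\dots,n}$ separates $s$ from $s'$ in $g$,
so it contains a minimal $(s,s')$-separator $R$ of $g$. Each $t\in\Omega_i\sm
N_{g_i}(D)$ is joined to both $s$ and $s'$, by an edge or through a component
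of $g_i\sm\Omega_i$ other than $D$. So $t\in R$. It follows that
$\Omega_i=N_{g_i}(D)\cup(R\cap\set{1,\dots,i-1})$.
\end{enumerate}

In both cases, $D$ is a component of the graph induced by
$C\cap\set{1,\dots,i}$, for some component $C$ of $g\sm\Omega$. So $\Omega$
has a \e{code} that consists of $i$, the description of $C$ from
Lemma~\ref{lem:few}, a node of $D$, and, in the second case, the separator
$R$. After fixing all arbitrary choices, both encoding and decoding take
polynomial time. There are $n^{O(\log x)}\cdot(|\minsep(g)|+1)$ possible
codes, and we go over them using Lemma~\ref{lem:takata}. We print the decoded
set if it is a PMC of the required kind and its own code is the current one.
The test $\mu(C)<x$ is done by enumerating at most $x$ triangulations.
\end{proof}

We fix a threshold $k$, polynomial in $n$, whose value is chosen in
Section~\ref{sec:start}. A block $C$ is \e{heavy} if $\mu(C)\geq k$, and
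\e{light} otherwise. A minimal separator $S$ is \e{wide} if $g\sm S$ has at
least two heavy components. A PMC $\Omega$ is \e{light} if all components of
$g\sm\Omega$ are light.

\begin{lemma}\label{lem:dich}
Every $h\in\mintri(g)$ uses a wide separator or a light PMC.
\end{lemma}
\begin{proof}
Suppose that $h$ uses neither. Choose a maximal clique $\Omega$ of $h$ and a
heavy component $C$ of $g\sm\Omega$ such that $|C|$ is minimum. Then $h$ uses
the minimal separator $S=N_g(C)$.

Take a PEO of $h$ that ends with $S$, and let $v$ be the last node of $C$ in
it. Then $v$ is adjacent in $h$ to all of $S$. Otherwise, on a shortest path
through $C$ from $v$ to a non-neighbor in $S$, the earliest interior node
would have two nonadjacent later neighbors. Let $\Omega'$ be a maximal clique
of $h$ that contains $S\cup\set{v}$. By Theorem~\ref{thm:prod},
$\Omega'\subseteq S\cup C$. So each component of $g\sm\Omega'$ is either a
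proper subset of $C$, or a component of $g\sm S$ other than $C$. The former
are light by the choice of $C$, and the latter are light because $S$ is not
wide. Hence $\Omega'$ is light, a contradiction.
\end{proof}

\subsection{Producing the Answers in Boxes}

Consider a sequence of $O(n)$ graphs, called \e{parts}, such that each part
meets the union of the later ones in a clique of both. Suppose that every
minimal triangulation of the union of all parts belongs to $\mintri(g)$. A
\e{box} holds, for each part, a list of minimal triangulations of that part.
These are its \e{entries}. A \e{member} of the box is a union of one entry
from each list. By gluing, different choices give different minimal
triangulations of $g$.

With each entry we store a PEO that ends with the clique shared with the later
parts, and we cut this clique off. Concatenating the stored sequences gives a
PEO of the member. So the members of a box can be printed with delay $O(n)$,
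by running through the choices like an odometer.

To \e{sieve} a box by a family $\F$ of node sets is to delete every entry that
uses a set of $\F$. Each clique of a member is a clique of one of its entries.
Hence, the members that remain are exactly those that use no set of $\F$.

Our families are given implicitly. Each is a union of $O(n)$ families, and
each of these consists of minimal separators or PMCs of some graph $g'$ whose
triangulations are being assembled. To test an entry, we complete it to a
minimal triangulation of $g'$ by arbitrary choices for the remaining parts. By
Theorem~\ref{thm:prod}, it suffices to examine those minimal separators and
maximal cliques of the completion that lie within the entry. Whether such a
set is wide, or light, is decided by enumerating at most $k$ triangulations
for each component. Therefore, there is a polynomial $p=p(n)$, \e{independent
of $k$}, with the following properties.
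\begin{itemize}
\item Producing the next entry by Theorem~\ref{thm:quad} takes time at most
$p$, and so does producing the next separator by Lemma~\ref{lem:takata}, in
the amortized sense.
\item Finding the components of $g\sm X$ with $\mu\geq x$ takes time at most
$xp$.
\item Sieving one entry takes time at most $kp$.
\end{itemize}

\subsubsection{Algorithm Description}

The algorithm $\algname{Boxes}(g,\F,d)$, where $d\in\set{1,2}$, is shown in
Figure~\ref{fig:boxes}. It emits each triangulation with its first wide
separator or, if there is none, with its first light PMC.

\begin{figure}[t]
\hrule\smallskip
\centerline{\textbf{Algorithm} $\algname{Boxes}(g,\F,d)$}
\smallskip\hrule\smallskip
\begin{algorithmic}[1]
\FORALL{wide separators $S$ of $g$, in the order $\prec$}
\STATE $\F_S:=\F\cup\set{S'\mid S'\text{ is a wide separator of $g$ and }S'\prec S}$
\IF{two components of $g\sm S$ have $\mu\geq k^d$}
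\STATE let $C$ be one of them
\STATE cut $\mintri(\real{C})$ and $\mintri(g_{[S]}\sm C)$ into chunks with sizes in $[k^d,2k^d)$
\STATE for each pair of chunks, form a box, sieve it by $\F_S$, and \textbf{emit} it\label{line:grid}
\ELSE
\STATE let $C$ be the component with $\mu\geq k^2$, or any heavy one if there is none
\STATE list $\mintri(\real{C'})$ for all other components $C'$, and sieve by $\F_S$
\STATE \textbf{emit} each box of $\algname{Boxes}((g_{[S]})_{|C\cup S},\F_S,1)$, with these lists in front\label{line:rec}
\ENDIF
\ENDFOR
\FORALL{light PMCs $\Omega$ of $g$}\label{line:second}
\STATE form a box from the lists $\mintri(\real{C})$, for the components $C$ of $g\sm\Omega$, and the clique on $\Omega$
\STATE sieve it by $\F$, the wide separators, and the light PMCs that are lexicographically smaller than $\Omega$, and \textbf{emit} it
\ENDFOR
\end{algorithmic}
\smallskip\hrule
\caption{Producing the minimal triangulations that use no set of $\F$}
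\label{fig:boxes}
\end{figure}

The chunks in line~\ref{line:grid} are read from two nested runs of the
algorithm of Theorem~\ref{thm:quad}, with a lookahead of $2k^d$ entries. The
recursive call in line~\ref{line:rec} occurs only when $d=2$, and the lists
put in front have fewer than $k^2$ entries each. The second loop uses
Lemma~\ref{lem:light}. So the space is polynomial.

The reason for having two values of $d$ is that sieving costs a factor $k$ per
entry. Chunks of size $k$ only recover this factor, whereas chunks of size
$k^2$ gain another. When chunks of size $k^2$ are not available, the
additional factor comes from the lists that are put in front.

\subsubsection{Correctness and Efficiency}

By Theorem~\ref{thm:prod} and Lemma~\ref{lem:dich}, the emitted boxes
partition the set of minimal triangulations of $g$ that use no set of $\F$.
The family $\F$ affects the contents of the boxes, but not the course of the
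loops. We say that a triangulation has been \e{reached} if the run with
$\F=\emptyset$ would have emitted it by the current point.

\begin{lemma}\label{lem:boxes}
There is a bound $q=\qp$ with the following property. At any moment of a run
of $\algname{Boxes}(g,\F,d)$ at which $\nu$ triangulations have been reached,
the time spent is at most $O(np)\cdot\nu+q$ if $d=1$, and at most
$O(n^2p/k)\cdot\nu+q$ if $d=2$.
\end{lemma}
\begin{proof}
A box of line~\ref{line:grid} takes time $O(k^{d+1}p)$, and has at least
$k^{2d}$ members before sieving. Once it is emitted, all of these members have
been reached, since those that use an earlier wide separator were reached
before. A triangulation is such a member for fewer than $n$ separators. So the
completed boxes of line~\ref{line:grid} take total time
$O(npk^{1-d})\cdot\nu$, and a box in progress takes polynomial time.

Producing and classifying a separator takes time $O(k^dp)$. If the separator
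is handled in line~\ref{line:grid}, this is dominated by its first box. Every
other separator has a full component with $\mu<k^d$. By Lemma~\ref{lem:few},
there are only $n^{O(\log n)}$ of those.

By Lemma~\ref{lem:light}, the second loop takes time $Z\cdot(|\minsep(g)|+1)$
for some $Z=n^{O(\log n)}$. Put $x=kZ$. By Lemma~\ref{lem:few}, only
$n^{O(\log x)}=\qp$ separators have a full component with $\mu<x$. Every other
separator is wide and is used by at least $x$ triangulations, all of which are
reached before the second loop begins. Hence, from that point on,
\[|\minsep(g)|\leq n\nu/x+\qp\,,\]
and the second loop takes time at most $n\nu/k+\qp$. This completes the case
$d=1$.

For $d=2$, it remains to account for the recursive calls, of which there are
$n^{O(\log n)}$. Suppose that the call for $S$ has reached $\nu_S$
triangulations of its own graph. By the case $d=1$, it has taken time
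$O(np)\cdot\nu_S+\qp$, and this also covers preparing and attaching the other
lists. Since $S$ is wide, one of the components $C'$ is heavy. So at least
$k\nu_S$ triangulations of $g$ that use $S$ have been reached. Therefore
$\sum_S k\nu_S\leq n\nu$, and the calls take total time
$O(n^2p/k)\cdot\nu+\qp$.
\end{proof}

\subsection{Producing the First Answers}\label{sec:start}

The additive term $q$ means that $\algname{Boxes}$ may run for a long time
without emitting anything. To obtain polynomial delay, we first produce $q$
answers in another way. We cannot store them, so we produce a set that can
later be removed by sieving.

The procedure $\algname{Start}$ of Figure~\ref{fig:start} is called on $g$. It
maintains the number $\nu$ of answers emitted so far, and emits each answer as
a box with one member.

\begin{figure}[t]
\hrule\smallskip
\centerline{\textbf{Algorithm} $\algname{Start}(g')$}
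\smallskip\hrule\smallskip
\begin{algorithmic}[1]
\FORALL{$S\in\minsep(g')$ that are not cliques of $g'$, in the order $\prec$}
\IF{$|\mintri(g'_{[S]})|\leq 2\nu+1$}
\STATE \textbf{emit} the members of $\mintri(g'_{[S]})$ that were not emitted before\label{line:direct}
\STATE \textbf{if} $\nu\geq q$ \textbf{then} interrupt all active calls
\ELSE
\STATE $\algname{Start}(g'_{[S]})$
\ENDIF
\ENDFOR
\end{algorithmic}
\smallskip\hrule
\caption{Producing the first answers}
\label{fig:start}
\end{figure}

\begin{proposition}\label{prop:process}
There are a polynomial $P=P(n)$, a bound $\tau^*=\qp$, and a polynomial-space
process that emits boxes partitioning $\mintri(g)$, such that the following
holds. Let $\nu(\tau)$ be the number of members of the boxes emitted in the
first $\tau$ steps. For every $\tau$ up to the end of the process,
\[\tau\leq P\cdot(\nu(\tau)+1)\,,\qquad\text{and}\qquad
\nu(\tau)\geq n\tau\ \text{ if }\tau\geq\tau^*\,.\]
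\end{proposition}
\begin{proof}
We first analyze $\algname{Start}$. Its argument $g'$ is never chordal, since
a recursive call is made only on a graph with at least two minimal
triangulations. By Theorem~\ref{thm:ps}, each member of $\mintri(g')$ uses a
minimal separator that is not a clique of $g'$. So when a call returns, all of
$\mintri(g')$ has been emitted.

Let $g^0=g,g^1,\dots,g^r$ be the arguments of the active calls, and let
$S_0,\dots,S_r$ be their current separators. These are distinct minimal
separators of any member of $\mintri(g^r_{[S_r]})$, so $r<n$. Let $\E_i$
consist of the separators whose treatment has been completed by the active
calls on $g^0,\dots,g^i$. Membership in $\E_i$ is decidable in polynomial time
by Lemma~\ref{lem:takata}. A member of $\mintri(g^i)$ was emitted before $S_i$
was taken up if and only if it uses a set of $\E_i$. This gives the test in
line~\ref{line:direct}, in polynomial time and space.

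A recursive call that begins when $\nu$ answers have been emitted returns with
at least $2\nu+2$ answers emitted. So there are $O(\log n!)$ calls at each
depth, and polynomially many in all. Within one call, the separators completed
in line~\ref{line:direct} cost polynomial time for each triangulation that
uses them. All of these triangulations have been emitted, and each is counted
fewer than $n$ times. Each separator that causes a recursive call, and also
the separator in progress, costs $(\nu+1)\cdot n^{O(1)}$. Fewer than $n$
separators of a call are cliques, since every triangulation uses those. Hence,
at every moment $\algname{Start}$ has spent time $(\nu+1)\cdot n^{O(1)}$. It
emits at most $3q$ answers.

If $\algname{Start}$ is not interrupted, the process ends. Otherwise, we run
\[\algname{Boxes}(g^i,\ \E_i\cup\set{S_i},\ 2)\qquad\text{for }i=r,r-1,\dots,0\,.\]
By downward induction, when the run for $i$ begins, the members of
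$\mintri(g^i)$ emitted so far are exactly those that use a set of
$\E_i\cup\set{S_i}$. So every answer is emitted exactly once, and every
triangulation reached in one of these runs has been emitted. By
Lemma~\ref{lem:boxes}, at every step $\tau$ of this stage we have
\[\tau\leq O(n^3p/k)\cdot\nu(\tau)+q'\,,\qquad\text{where } q'=q\cdot n^{O(1)}\,.\]
Choose $k=cn^4p$, with a constant $c$ large enough that the first term is at
most $\nu(\tau)/(2n)$. Since $\nu(\tau)\geq q$ in this stage, the first
inequality of the proposition follows. The second follows with $\tau^*=2q'$,
where we take $q'$ to exceed the running time of $\algname{Start}$.
\end{proof}

\subsection{Main Result}

It remains to spread the output evenly over time. Following Capelli and
Strozecki~\cite{CS}, we run several copies of the process and make them
responsible for geometrically growing periods. We give the copies two
different speeds, one for each inequality of Proposition~\ref{prop:process}.

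\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j_0$ be a constant with $n^{j_0}\geq2P$. The process takes at most
$P\cdot(n!+1)\leq n^{J}$ steps, for some $J=O(n)$. For $j_0\leq j\leq J$, copy
$j$ executes the first $n^j$ steps of the process. It \e{owns} the nonempty
boxes that it emits after step $n^{j-1}$, except that copy $j_0$ owns all of
its nonempty boxes. On emitting a box that it owns, a copy \e{waits} until all
members of the box have been printed. A copy is \e{finished} when it has
executed its steps and is not waiting. If a copy arrives at the end of the
process, then all later copies are declared finished. Copy $j$ is \e{fast} if
$j=j_0$ or $n^{j-1}<\tau^*$, and \e{slow} otherwise.

The algorithm repeats the following round.
\begin{enumerate}
\item If no copy is waiting, run copy $j_0$ until it waits or is finished.
\item If still no copy is waiting, halt. Otherwise, print the next member of
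the box of the waiting copy with the largest index.
\item Run each copy that is neither waiting nor finished, for $2nP$ steps if
it is fast and for one step if it is slow. A run is cut short if the copy
begins to wait or is finished.
\end{enumerate}

We claim that all copies are finished when the algorithm halts. Otherwise, let
$j$ be the least index of an unfinished copy. Then $j>j_0$, the process has at
least $n^{j-1}$ steps, and the earlier copies have printed $\nu(n^{j-1})$
answers. In each round that printed one of these answers, copy $j$ was not
waiting, and so it ran. It also ran in each round that printed the last member
of one of its own boxes. The number of rounds of the latter kind is at least
the number of its runs that were cut short. Hence, copy $j$ had at least
$\nu(n^{j-1})$ complete runs. If it is slow, then $\nu(n^{j-1})\geq n^j$. If
it is fast, then $\nu(n^{j-1})\geq n^{j-1}/P-1\geq n^{j-1}/(2P)$. In both
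cases it has executed $n^j$ steps, a contradiction. So every answer is printed
exactly once.

Every round but the last prints an answer, and every round takes polynomial
time. Apart from the steps of the fast copies, a round takes time $O(n)$. The
fast copies execute $O(n\tau^*)=\qp$ steps altogether. This gives the bounds
on the delay and on the total time. The space is that of $O(n)$ copies.

One detail concerns the step counters, which do not fit in a word. Each copy
keeps its counter in base $n$, starting from zero, so that its first $\tau$
steps take $O(\tau)$ machine instructions including the counting. In a round,
we let ``one step'' stand for a sufficiently large constant number of
instructions. The argument above uses only the total number of steps given to
a copy, and so it is unaffected.
\end{proof}

Recovering each triangulation from its PEO gives the first part of the
following corollary. The second part assumes words that are long enough to
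address the memory in use.

\begin{corollary}\label{cor:graphs}
Let $g$ be a graph with $n$ nodes.
\begin{enumerate}
\item The members of $\mintri(g)$ can be printed as graphs, with polynomial
delay and polynomial space, so that all but $\qp$ answers $h$ arrive after a
delay of $O(n+|\edges(h)|)$.
\item After preprocessing in $\qp$ time and space, every answer can be printed
with delay $O(n)$ as a PEO, or with delay $O(n+|\edges(h)|)$ as a graph.
\end{enumerate}
\end{corollary}
\begin{proof}
We prove the second part. By Theorem~\ref{thm:main}, there are a constant $c$
and a bound $Q=\qp$ such that any $j$ consecutive answers are produced within
time $cnj+Q$. In the preprocessing phase, fill a queue with $Q+2$ answers, or
with all of them if there are fewer. Then alternate between printing one
answer from the queue and running the algorithm for $cn$ steps, pausing it
when the queue is full. In $j$ alternations since the queue was last full, at
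least $j-Q-1$ answers are added, unless the algorithm has ended. So the queue
does not run empty before the end.
\end{proof}

\section{Enumerating the Proper Tree Decompositions}\label{sec:proper}

Carmeli et al.~\cite{CKKK} proved that the proper tree decompositions of $g$
are the clique trees of its minimal triangulations, and that two of them have
the same bags exactly when they come from the same triangulation. A clique
tree of a chordal graph can be computed in linear time~\cite{BP}. Hence,
Theorem~\ref{thm:quad} and Corollary~\ref{cor:graphs} give the following.

\begin{corollary}
One proper tree decomposition for each possible set of bags can be enumerated
with delay $O(M^2)$ in $O(n^2)$ space. It can also be enumerated with
polynomial delay and polynomial space, so that for all but $\qp$ of the
answers the delay is linear in the size of the corresponding triangulation.
\end{corollary}

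\section{Concluding Remarks}\label{sec:conc}

We showed that the minimal triangulations of a graph can be enumerated in time
proportional to the size of the output, up to an additive term $\qp$, while
keeping both the delay and the space polynomial. We also gave a simpler
algorithm whose delay is always quadratic in the size of the largest answer.
The polynomials hidden in Theorem~\ref{thm:main} are large, so the second
algorithm is the natural candidate for an implementation. We have not
implemented either one.

The statement that one would most like to have is linear delay for \e{every}
answer, after polynomial preprocessing. We have neither proved nor refuted it.
By Corollary~\ref{cor:graphs}, the open case is that of graphs with
superpolynomially many, but at most $\qp$, minimal triangulations. Indeed, a
graph with polynomially many answers can be handled during the preprocessing,
and on larger outputs the additive term is dominated by the output size, so
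that the time per answer is linear on average. In the intermediate range, our
best bound per answer is that of Theorem~\ref{thm:quad}. It would already be
of interest to reduce that delay to $O(nM)$, or to reduce the number of
exceptions in Theorem~\ref{thm:main} to $n^{O(\log n)}$.

\end{document}
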